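\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\Beta}{\mathtt{Beta}}
\newcommand{\Nopt}{N_{\mathtt{OPT}}}
\newcommand{\Topt}{T_{\mathtt{OPT}}}
\newcommand{\epsTS}{\eps_{\mathtt{TS}}}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{The Optimal Warm-Start for Incentivized Exploration:\\
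{\Large A Characterization via Prior Tails and Strength of Beliefs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In incentivized exploration, a bandit algorithm recommends arms to self-interested agents who must be willing to comply. Sellke and Slivkins showed that Thompson Sampling is incentive-compatible once it has enough initial samples of each arm. They asked whether this warm-start can be polynomial in the strength of the agents' beliefs, and they gave no lower bound on its size.

We characterize the optimal warm-start. For arbitrary independent priors and any number of arms, we express the incentive to comply after $N$ samples through the tails of the priors, up to a factor $1\pm\eta$ in $N$ and an additive $O_\eta(N^{-1/2})$. For Beta priors with parameters in $[1,M]$, and for a wider class that allows correlations, $\lceil (M-1)(2M+1)\rceil$ samples suffice, and this number is exactly optimal. Over Beta and truncated Gaussian priors with variance at least $\sigma^2$, the worst case is $(1/8+o(1))\,\sigma^{-4}$, with no dependence on the number of arms. For general priors, no bound in terms of $\sigma$ exists. As an application, we determine the time needed to collect the warm-start for the wider class, up to a factor polynomial in $M$ and the number of arms.
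\end{abstract}

\section{Introduction}

A recommendation platform learns about its products only from the users who try them. Each user wants whichever product looks best today, and gains nothing by experimenting on behalf of later users. \emph{Incentivized exploration} \cite{KMP,MSS} models this conflict as a multi-armed bandit problem in which an algorithm recommends arms and a stream of agents decide whether to comply. The algorithm sees past rewards, and the agents do not. It is \emph{Bayesian incentive-compatible} (BIC) if complying is a best response for every agent under a common prior.

Sellke and Slivkins \cite{SS} proved that Thompson Sampling \cite{Thompson} is BIC after a \emph{warm-start} of $N$ samples of each arm. Let $\mu_1,\dots,\mu_K$ be the mean rewards and let $A^*$ be the best arm. For independent priors, their theorem requires
\begin{equation}\label{eq:SS}
N=O\big(\epsTS^{-2}\log(1/\delta)\big),\qquad
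\epsTS=\min_{i\ne j}\E[(\mu_i-\mu_j)_+],\quad \delta=\min_i\Pr[A^*=i].
\end{equation}
For Beta and truncated Gaussian priors, this can be exponential in $1/\sigma$, where $\sigma^2$ is the smallest prior variance. Their first open question is whether a warm-start polynomial in $1/\sigma$ suffices.

Later work extended the theorem to combinatorial \cite{HNSW} and linear \cite{Sellke} bandits. The best general bound we know of is due to Kalvit, Slivkins and Gur \cite[Theorem 1]{KSG}. It allows correlated priors, and in our setting it reads
\begin{equation}\label{eq:KSG}
N=O\big(\Delta^{-2}\log(2/\delta)\big),\qquad \Delta=\min_{i\neq j}\E[\mu_i-\mu_j\mid A^*=i].
\end{equation}
For independent priors $\Delta\ge\epsTS$, by the FKG argument in \cite{SS}. Together with estimates of $\Delta$ and $\delta$, the bound \eqref{eq:KSG} is already polynomial in $1/\sigma$ for the canonical priors. It is not of the right order for them, however, and it always grows with $K$ because $\delta\le 1/K$.

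\xhdr{Our scope.}
We study $\Nopt$, the smallest warm-start size that guarantees that Thompson Sampling is BIC in all later rounds. We ask what it is on each problem instance, and how it depends on $K$ and on the strength of beliefs.

\xhdr{Our results: arbitrary priors.}
The incentive to comply is the \emph{margin} $\E[\mu_i-\mu_j\mid\text{arm $i$ is recommended}]$. For all independent priors, Theorem~\ref{thm:main} bounds the worst-case margin from above and below by the same expression in the tails of the priors. It implies \eqref{eq:SS} and, for independent priors, \eqref{eq:KSG}. When the priors come from a fixed finite collection, it improves the $O(K)$ bound of \cite{SS} to $O(1)$. We also show that $\log(1/\delta)$ can be removed from \eqref{eq:SS} altogether if $\mu_j$ is replaced by its prior mean in the definition of $\epsTS$ (Theorem~\ref{thm:easy}).

\xhdr{Our results: strength of beliefs.}
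We answer the open question with sharp constants. We introduce \emph{$M$-bounded} priors, which may be correlated and which include all products of Beta priors with parameters in $[1,M]$. Over this class, the worst case of $\Nopt$ is exactly $\lceil(M-1)(2M+1)\rceil$ (Theorem~\ref{thm:M}). On the extremal two-arm instance, \eqref{eq:SS} gives $16^M$ up to polynomial factors, and \eqref{eq:KSG} gives order $M^3$. In terms of variance, the worst case over Beta and truncated Gaussian priors is $(1/8+o(1))\,\sigma^{-4}$. For general priors the answer is negative, even with two arms (Theorem~\ref{thm:LB}).

\xhdr{Our results: sample complexity.}
In \cite{SS}, the number of rounds needed to collect the warm-start by a BIC algorithm is bounded by an expression that is cubic in the parameter of their lower bound. This parameter is typically exponential in the strength of beliefs. For $M$-bounded priors, correlated or not, we match the lower bound up to a factor polynomial in $K$ and $M$ (Theorem~\ref{thm:sampling}).

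\xhdr{Our techniques.}
We condition on $A^*=i$ and ask how far the posterior means lag behind the true means. A submartingale argument reduces this to a question about a single coin. It adapts a lemma from \cite{SS} so that the prior can be replaced by a one-dimensional envelope, which is how we handle correlations. We then prove a Laplace approximation for the posterior mean that is uniform over all priors. The approximation can fail at individual data points, but it holds on average against every monotone weight.

Weighing prior mass against likelihood is a standard idea in posterior contraction \cite{GGV}. Uniform bounds on posterior means for coins appear in \cite{DF,FHI}, under regularity assumptions on the prior. Comparisons with the extremal priors $\Beta(1,M)$ and $\Beta(M,1)$ are used in \cite{SS}.

\xhdr{Further discussion.}
Our closed form does not determine $\Nopt$ within a constant factor on every instance. It leaves a slack $\kappa$ in the margin and an additive $O_\eta(\kappa^{-2})$ in the sample count, for any $\kappa>0$. Section~\ref{sec:LB} shows that some slack is inherent: arbitrarily small relative changes in the prior probabilities can change $\Nopt$ by an unbounded factor. Our lower bounds on $\Nopt$ concern warm-starts that need not be BIC themselves, such as purchased samples.

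\xhdr{Open questions.}
We do not characterize $\Nopt$ for correlated priors that are not $M$-bounded. We also leave open the optimal polynomial factor in Theorem~\ref{thm:sampling}.

\xhdr{Map of the paper.}
Section~\ref{sec:main} treats arbitrary independent priors, and Section~\ref{sec:M} treats $M$-bounded priors. Further lower bounds are in Section~\ref{sec:LB}, and the sampling algorithm is in Section~\ref{sec:sampling}. One Gaussian computation is deferred to Appendix~\ref{app:gauss}.

\section{Preliminaries}

\noindent\textbf{Problem formulation.}
We use the model of \cite{SS}. There are $K\ge2$ arms, and the vector $\mu\in[0,1]^K$ is drawn from a known prior $\mP$ with marginals $\mP_k$. Given $\mu$, the successive samples of each arm $k$ are independent Bernoulli variables with mean $\mu_k$. In round $t$ the algorithm recommends an arm $A_t$ and observes its next sample. The round is BIC if $\E[\mu_i-\mu_j\mid A_t=i]\ge0$ for all arms $i,j$ with $\Pr[A_t=i]>0$, assuming that earlier agents complied.

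\xhdr{Conventions.}
Let $m_k=\E[\mu_k]$, and let $A^*$ be the least index that maximizes $\mu_k$. A \emph{pair} $(i,j)$ consists of two distinct arms with $\Pr[A^*=i]>0$. We write $\Delta_{ij}=\E[\mu_i-\mu_j\mid A^*=i]$ and take $\Delta$ to be its minimum over pairs. The history before round $t$, including the random bits used so far, is $\mF_t$, and $\E^t=\E[\,\cdot\mid\mF_t]$. The relative entropy between Bernoulli distributions with means $x$ and $y$ is $\kl(x,y)$.

For a distribution $R$ on $[0,1]$, let $f_{R,N}(x)$ be the expected posterior mean of an observer who has prior $R$ and sees $N$ Bernoulli samples with true mean $x$.

\xhdr{Thompson Sampling.}
Thompson Sampling draws $A_t$ from the conditional law of $A^*$ given $\mF_t$, using fresh randomness. A \emph{warm-start of size $N$} is any bandit algorithm that runs for a fixed number $T_0$ of rounds and almost surely samples each arm at least $N$ times. Suppose Thompson Sampling takes over afterwards. For each pair, define the worst-case margin
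\[
g_{ij}(N)=\inf\;\E[\mu_i-\mu_j\mid A_t=i],
\]
where the infimum is over all warm-starts of size $N$ and all rounds $t>T_0$. It is non-decreasing in $N$. We let $\Nopt$ be the least integer $N\ge0$ such that $g_{ij}(N)\ge0$ for all pairs. Thus, a BIC warm-start of size $\Nopt$ followed by Thompson Sampling is a BIC algorithm.

\xhdr{Tools.}
Let $\bar X$ be the average of $N\geq 1$ Bernoulli samples with mean $z$. We use the following standard facts.
\begin{itemize}
\item[(T1)] Two non-decreasing functions of a real random variable are non-negatively correlated.
\item[(T2)] Under any prior on $z$, the posterior expectation of a non-decreasing function of $z$ is non-decreasing in $\bar X$. The law of $\bar X$ is stochastically increasing in $z$. Hence $f_{R,N}$ is non-decreasing.
\item[(T3)] For $s\ge z$ we have $\Pr[\bar X\ge s]\le e^{-N\kl(s,z)}\le e^{-2N(s-z)^2}$ \cite{Hoeffding}. Also $\E[(\bar X-z)_+]=\E[(z-\bar X)_+]\le 1/(4\sqrt N)$.
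\item[(T4)] If $Nz$ is an integer, then $\Pr[\bar X\ge z]\ge1/2$ \cite{KB}.
\end{itemize}

\section{The Optimal Warm-Start for Thompson Sampling}\label{sec:main}

For an arm $k$, a real $n>0$ and $x\in[0,1]$, define
\begin{align*}
\phi_{k,n}(x)&=\max\,\argmax_{y\in[0,x]}\;\Pr[\mu_k\ge y]\;e^{-n\,\kl(x,y)},\\
\psi_{k,n}(x)&=\min\,\argmax_{y\in[x,1]}\;\Pr[\mu_k\le y]\;e^{-n\,\kl(x,y)}.
\end{align*}
Both objectives are upper semicontinuous, so these points exist. Informally, $\phi_{k,n}(x)$ is the most plausible explanation from below for $n$ samples that average to $x$, and $\psi_{k,n}(x)$ is the most plausible one from above. For each pair, let
\[
G_{ij}(n)=\E\big[\,\phi_{i,n}(\mu_i)-\psi_{j,n}(\mu_j)\mid A^*=i\,\big].
\]
This function is non-decreasing in $n$, by Lemma~\ref{lem:stable} below.

\begin{theorem}\label{thm:main}
Suppose the priors are independent. For every pair $(i,j)$, every $N\ge1$ and every $\eta\in(0,1)$,
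\[
G_{ij}\big((1-\eta)N\big)-\frac{104}{\eta^2\sqrt N}
\;\le\; g_{ij}(N)\;\le\;
G_{ij}\Big(\frac N{1-\eta}\Big)+\frac{104}{\eta^2\sqrt N}.
\]
\end{theorem}

\begin{remark}
The priors may have atoms, gaps and arbitrarily thin tails. The error term depends neither on the priors nor on $K$, however rare the event $A^*=i$ is. Its order in $N$ is optimal, by Remark~\ref{rem:LB}.
\end{remark}

Inverting the theorem locates $\Nopt$. For real $\kappa$, let $n(\kappa)=\inf\{n>0:\ G_{ij}(n)\ge\kappa\text{ for all pairs}\}$.

\begin{corollary}\label{cor:invert}
Suppose the priors are independent. Fix $\kappa>0$ and $\eta\in(0,1)$, and let $N_0=\lceil104^2\,\eta^{-4}\kappa^{-2}\rceil$. Then
\[
(1-\eta)\,n(-\kappa)\;\le\;\max(\Nopt,N_0)\;\le\;\max\Big(1+\frac{n(\kappa)}{1-\eta},\;N_0\Big).
\]
\end{corollary}

\begin{proof}
For $N\ge N_0$ the error term is at most $\kappa$. If also $(1-\eta)N>n(\kappa)$, then all margins are non-negative. Conversely, all margins are non-negative at $N=\max(\Nopt,N_0)$, so $G_{ij}(N/(1-\eta))\ge-\kappa$ for all pairs.
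\end{proof}

The next corollary shows that the earlier bounds follow, and that their dependence on $K$ is often unnecessary.

\begin{corollary}\label{cor:K}
Suppose the priors are independent and $\Delta,\delta>0$.
\begin{itemize}
\item[(a)] $\Nopt=O(\Delta^{-2}\log(e/\delta))$.
\item[(b)] If every prior has mass at least $p$ within distance $\Delta/8$ of each end of its support, then $\Nopt=O(\Delta^{-2}\log(e/p))$.
\item[(c)] Suppose all priors come from a finite collection $\mC$ such that $\E[(X-X')_+]>0$ for independent draws $X,X'$ from any two members, possibly equal. Then $\Nopt=O_\mC(1)$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $y=\phi_{k,n}(x)$ and $z\in[y,x]$. The optimality of $y$, together with \eqref{eq:convex} below, gives
\begin{equation}\label{eq:crude}
2n(z-y)^2\le\log\big(1/\Pr[\mu_k\ge z]\big).
\end{equation}
A symmetric bound holds for $\psi$. For (a), take $z=x=\mu_k$. The right side of \eqref{eq:crude} is then stochastically dominated by a standard exponential variable, so its mean given $A^*=i$ is at most $\log(e/\delta)$. Hence $G_{ij}(n)\ge\Delta-\sqrt{2\log(e/\delta)/n}$. For (b), take $z=x-\Delta/8$ whenever this exceeds $y$. This gives $G_{ij}(n)\ge3\Delta/4-\sqrt{2\log(1/p)/n}$. In both cases apply Corollary~\ref{cor:invert} with $\kappa=\Delta/2$ and $\eta=1/2$. Part (c) follows from (b), since $\Delta\ge\epsTS$ is bounded below in terms of $\mC$.
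\end{proof}

If every arm can exceed the prior mean of every other arm, then no logarithm is needed at all.

\begin{theorem}\label{thm:easy}
Suppose the priors are independent, and let $\eps_0=\min\{\E[(\mu_i-m_j)_+]:\ m_i<m_j\}$. If $\eps_0>0$, then $\Nopt\le\lceil 1/(4\eps_0^2)\rceil$.
\end{theorem}

The ``easy'' collections of \cite{SS} are defined by a lower bound on quantities of this form, and the warm-start obtained for them there is linear in $K$.

\subsection{Proofs}

We first reduce the worst case over algorithms and rounds to a static quantity. This step allows correlated priors. Call a distribution $R$ on $[0,1]$ a \emph{lower envelope} for arm $k$ if, given the other means, the law of $\mu_k$ has a non-decreasing density with respect to $R$. Call it an \emph{upper envelope} if the density is non-increasing. Under independence, $\mP_k$ is both.

\begin{lemma}\label{lem:envelope}
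Fix a pair $(i,j)$ and $N\ge0$. Let $R$ be a lower envelope for arm $i$, and let $R'$ be an upper envelope for arm $j$. Then
\[
g_{ij}(N)\ge\E\big[f_{R,N}(\mu_i)-f_{R',N}(\mu_j)\mid A^*=i\big].
\]
Equality holds if the priors are independent, $R=\mP_i$ and $R'=\mP_j$. In that case the infimum is attained in the first round after exactly $N$ samples of each arm.
\end{lemma}

\begin{proof}
Let $Q$ be the law of the whole process given $A^*=i$. It describes the same algorithm run against the prior $\mP(\,\cdot\mid A^*=i)$. In a round of Thompson Sampling, $A_t$ is independent of $\mu$ given $\mF_t$, and it has the same conditional law as $A^*$. Therefore
\begin{equation}\label{eq:Q}
\E[\mu_i-\mu_j\mid A_t=i]=\E_Q\big[\E^t[\mu_i]-\E^t[\mu_j]\big].
\end{equation}

Let $Y_t$ be the posterior mean computed from the prior $R$ and the samples of arm $i$ before round $t$. The likelihood factorizes over arms. So, given $\mF_t$ and the other means, the law of $\mu_i$ is the $R$-posterior reweighted by a non-decreasing function. By (T1),
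\begin{equation}\label{eq:dominate}
\E^t[\mu_i]\ge Y_t.
\end{equation}
The indicator of $A^*=i$ is non-decreasing in $\mu_i$, so $R$ is a lower envelope under $Q$ as well. The same argument gives $\E_Q[\mu_i\mid\mF_t]\ge Y_t$.

The process $Y_t$ moves only when arm $i$ is played, and it stays put if it equals $0$ or $1$. Otherwise it moves to $Y^+$ after a success and to $Y^-\le Y^+$ after a failure, where $Y_tY^++(1-Y_t)Y^-=Y_t$. Under $Q$, a success has conditional probability at least $Y_t$. Hence $(Y_t)$ is a $Q$-submartingale.

Let $t_0\le T_0+1$ be the first round before which arm $i$ has been sampled $N$ times. Then $Y_{t_0}$ depends only on the first $N$ samples of arm $i$. By optional stopping, for $t>T_0$,
\[
\E_Q\big[\E^t[\mu_i]\big]\ge\E_Q[Y_t]\ge\E_Q[Y_{t_0}]=\E_Q[f_{R,N}(\mu_i)].
\]
The indicator of $A^*=i$ is non-increasing in $\mu_j$, so the reverse inequalities hold for arm $j$ and $R'$. Substitute both into \eqref{eq:Q}. In the case described at the end of the lemma, every step is an equality.
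\end{proof}

The next two lemmas concern a single arm, so we drop its index. Let $\mu\sim P$ and $F(y)=\Pr[\mu\ge y]$. We assume that $P$ is not the point mass at $0$, a case in which Lemma~\ref{lem:laplace} is trivial. Then the maximum that defines $\phi_n(x)$ is positive, and $\phi_n(x)>0$ for $x>0$. Put
\[
d(x,z)=\int_z^1\frac{(x-u)_+}{u(1-u)}\,du.
\]
This equals $\kl(x,z)$ for $z\le x$, and it vanishes for $z\ge x$. Since $u(1-u)\le1/4$,
\begin{equation}\label{eq:convex}
d(x,z)\ge d(x,z')+2(z'-z)^2\qquad\text{for }z\le z'\le x.
\end{equation}
Since $F$ is non-increasing, the point $y=\phi_n(x)$ satisfies
\begin{equation}\label{eq:opt}
F(z)\,e^{-nd(x,z)}\le F(y)\,e^{-nd(x,y)}\qquad\text{for all }z\in[0,1].
\end{equation}

\begin{lemma}\label{lem:stable}
The point $\phi_n(x)$ is non-decreasing in $n$ and in $x$. Moreover, if $\gamma\in(0,1)$ and $n\le(1-\gamma)n'$, then for all $x,x'$,
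\[
\phi_n(x)\le\phi_{n'}(x')+4\gamma^{-2}(x-x')_+.
\]
\end{lemma}

\begin{proof}
Let $n\le n'$, $y=\phi_n(x)$ and $y'=\phi_{n'}(x')$. If $x'=0$, then $y\le x=x-x'$ and both claims are clear. So assume $0<y'<y$. Applying \eqref{eq:opt} at both points gives
\begin{equation}\label{eq:exchange}
n'\int_{y'}^y\frac{(x'-u)_+}{u(1-u)}\,du\;\le\;\log\frac{F(y')}{F(y)}\;\le\; n\int_{y'}^y\frac{x-u}{u(1-u)}\,du.
\end{equation}
If $x'\ge x$, then both inequalities are equalities. This makes $y$ a larger maximizer than $y'$ for $(n',x')$, a contradiction. Monotonicity follows.

Now let $a=x-x'>0$ and $n\le(1-\gamma)n'$. Write $(x'-u)_+=(x-u)(1-b(u))$, where $b(u)=\min(1,a/(x-u))$. By \eqref{eq:exchange}, the average of $b$ over $[y',y]$ with weight
\[
\frac{x-u}{u(1-u)}=\frac xu-\frac{1-x}{1-u}
\]
is at least $\gamma$. This weight is non-increasing in $u$, and $b$ is non-decreasing. By (T1), the unweighted average of $b$ is also at least $\gamma$. But $b(u)\le\sqrt{a/(y-u)}$, so that average is at most $2\sqrt{a/(y-y')}$. Hence $y-y'\le4a/\gamma^2$.
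\end{proof}

We now prove the uniform Laplace approximation.

\begin{lemma}\label{lem:laplace}
Let $h\ge0$ be bounded and non-decreasing, with $\E[h(\mu)]=1$. For $N\ge1$ and $\eta\in(0,1)$,
\[
\E\big[\phi_{(1-\eta)N}(\mu)\,h(\mu)\big]-\frac{52}{\eta^2\sqrt N}
\le\E\big[f_{P,N}(\mu)\,h(\mu)\big]
\le\E\big[\phi_{N/(1-\eta)}(\mu)\,h(\mu)\big]+\frac{52}{\eta^2\sqrt N}.
\]
\end{lemma}

\begin{proof}
Put $\gamma=\eta/2$. Let $\bar X$ be the average of $N$ samples, and let $w(s)=\E[h(\mu)\mid\bar X=s]$. By (T2), $w$ is non-decreasing on the values that have positive probability. Also $\E[w(\bar X)]=1$, and for every $n$,
\begin{equation}\label{eq:swap}
\E\big[(f_{P,N}(\mu)-\phi_n(\bar X))\,h(\mu)\big]=\E\big[(\mu-\phi_n(\bar X))\,w(\bar X)\big].
\end{equation}
The posterior given $\bar X=s$ is $e^{-N\kl(s,z)}P(dz)/Z(s)$, where $Z(s)$ is the normalizing constant.

We can realize $\mu$ as $\sup\{y\in[0,1]:F(y)\ge V\}$ with $V$ uniform on $(0,1)$. Then $\mu\ge y$ if and only if $V\le F(y)$, and in particular $F(\mu)\ge V$. Integrating over $V$ gives
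\begin{align}
\E\big[F(\mu)^{-(1-\gamma)}\,\one\{\mu\ge y\}\big]&\le F(y)^\gamma/\gamma,\label{eq:int1}\\
\E\big[\min(1,b/F(\mu))^{1+\gamma/2}\big]&\le b\,(1+2/\gamma)\le 3b/\gamma\qquad\text{for }b>0.\label{eq:int2}
\end{align}
We will also use $\int_0^\infty e^{-\gamma Nr^2}dr\le(\gamma N)^{-1/2}$.

\smallskip\noindent\emph{Step 1: the posterior is not much above $\phi$.}
Let $n=N/(1-\gamma)$. Fix a value $s$ of positive probability, let $y=\phi_n(s)$, and let $0<r\le s-y$. We claim that
\begin{equation}\label{eq:tail-up}
\Pr[\mu\ge y+r\mid\bar X=s]\le(2/\gamma)\,e^{-\gamma Nr^2}.
\end{equation}
We may assume $e^{-2nr^2}\le1/2$, as otherwise the right side exceeds $1$. By \eqref{eq:opt} and \eqref{eq:convex}, $F(y+r)\le F(y)e^{-2nr^2}$. So the interval $[y,y+r)$ has mass at least $F(y)/2$, and $Z(s)\ge\frac12F(y)e^{-Nd(s,y)}$. On the other hand, \eqref{eq:opt} gives
\[
e^{-N\kl(s,z)}\le e^{-Nd(s,z)}\le e^{-Nd(s,y)}\,\big(F(y)/F(z)\big)^{1-\gamma}.
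\]
By \eqref{eq:int1}, the integral of this over $z\ge y+r$ is at most $\gamma^{-1}F(y)\,e^{-Nd(s,y)}e^{-2\gamma nr^2}$. This proves \eqref{eq:tail-up}.

Integrating over $r$ gives $\E[(\min(\mu,s)-y)_+\mid\bar X=s]\le2\gamma^{-3/2}N^{-1/2}$. Given $\mu$, the variable $(\mu-\bar X)_+$ is non-increasing in $\bar X$, while $w$ is non-decreasing. So (T1) and (T3) give $\E[(\mu-\bar X)_+\,w(\bar X)]\le1/(4\sqrt N)$. Adding the two bounds,
\begin{equation}\label{eq:step1}
\E\big[(\mu-\phi_{N/(1-\gamma)}(\bar X))\,w(\bar X)\big]\le3\gamma^{-2}N^{-1/2}.
\end{equation}

\smallskip\noindent\emph{Step 2: on average, the posterior is not much below $\phi$.}
Now let $n=(1-\gamma)N$ and $r>0$. Suppose a function $D$ satisfies $D(z)\ge2r^2$ and $F(z)e^{-nD(z)}\le b$ on a set $I$. Since $N-(1+\gamma/2)n\ge\gamma N/2$, we have $e^{-ND(z)}\le\min(1,b/F(z))^{1+\gamma/2}\,e^{-\gamma Nr^2}$ on $I$. By \eqref{eq:int2},
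\begin{equation}\label{eq:D}
\int_Ie^{-ND(z)}P(dz)\le(3b/\gamma)\,e^{-\gamma Nr^2}.
\end{equation}
Let $s$ be a multiple of $1/N$, and let $y=\phi_n(s)$. Call $s$ \emph{masked} if $F(y)\ge2F(s)$.

Suppose $s$ is masked. Then $[y,s)$ has mass at least $F(y)/2$, so again $Z(s)\ge\frac12F(y)e^{-Nd(s,y)}$. Apply \eqref{eq:D} with $I=[0,y-r]$, $D(z)=d(s,z)-d(s,y)$ and $b=F(y)$. Its hypotheses are \eqref{eq:convex} and \eqref{eq:opt}. We obtain
\begin{equation}\label{eq:masked}
\Pr[\phi_n(\bar X)-\mu\ge r\mid\bar X=s]\le(6/\gamma)\,e^{-\gamma Nr^2}.
\end{equation}

Suppose $s$ is not masked. Here we treat the whole event $\{\bar X\ge s\}$ at once. By \eqref{eq:opt}, $F(z)e^{-nd(s,z)}\le2F(s)$ for all $z$. By (T3),
\[
\Pr[\bar X\ge s,\ \bar X-\mu\ge r\mid\mu=z]\le e^{-ND(z)},\qquad D(z)=\max\big(d(s,z),2r^2\big).
\]
Apply \eqref{eq:D} with $I=[0,1]$ and $b=2F(s)$. By (T2) and (T4), $\Pr[\bar X\ge s]\ge F(s)/2>0$. Since $\phi_n(\bar X)\le\bar X$, we obtain
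\begin{equation}\label{eq:unmasked}
\Pr[\phi_n(\bar X)-\mu\ge r\mid\bar X\ge s]\le(12/\gamma)\,e^{-\gamma Nr^2}.
\end{equation}

Any event $\{\bar X\ge s_0\}$ is a disjoint union of events $\{\bar X=s\}$ with $s$ masked and at most one event $\{\bar X\ge s\}$ with $s$ not masked. To see this, cut at the first value $s\ge s_0$ that is not masked. Integrating \eqref{eq:masked} and \eqref{eq:unmasked} over $r$ gives $\E[\phi_n(\bar X)-\mu\mid\bar X\ge s_0]\le12\gamma^{-2}N^{-1/2}$. Since $w(\bar X)$ is a non-negative combination of indicators of such events,
\begin{equation}\label{eq:step2}
\E\big[(\phi_{(1-\gamma)N}(\bar X)-\mu)\,w(\bar X)\big]\le12\gamma^{-2}N^{-1/2}.
\end{equation}

\smallskip\noindent\emph{Step 3: removing the noise.}
Since $1-\eta\le(1-\gamma)^2$, Lemma~\ref{lem:stable} gives
\begin{align*}
\phi_{N/(1-\gamma)}(\bar X)&\le\phi_{N/(1-\eta)}(\mu)+4\gamma^{-2}(\bar X-\mu)_+,\\
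\phi_{(1-\eta)N}(\mu)&\le\phi_{(1-\gamma)N}(\bar X)+4\gamma^{-2}(\mu-\bar X)_+.
\end{align*}
Multiply by $h(\mu)$ and take expectations. By (T3), each error term contributes at most $\gamma^{-2}N^{-1/2}$. Combined with \eqref{eq:swap}, \eqref{eq:step1} and \eqref{eq:step2}, the total error in either direction is at most $13\gamma^{-2}N^{-1/2}=52\eta^{-2}N^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\in\{i,j\}$, let $h_k(x)=\Pr[A^*=i\mid\mu_k=x]/\Pr[A^*=i]$. By independence, $h_i$ is non-decreasing and $h_j$ is non-increasing. By Lemma~\ref{lem:envelope},
\[
g_{ij}(N)=\E[f_{\mP_i,N}(\mu_i)\,h_i(\mu_i)]-\E[f_{\mP_j,N}(\mu_j)\,h_j(\mu_j)].
\]
Apply Lemma~\ref{lem:laplace} to $\mu_i$ and to $1-\mu_j$. The reflection $x\mapsto1-x$ preserves $\kl$ and exchanges $\phi$ with $\psi$. Adding the two estimates proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
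If $m_i\ge m_j$, then $g_{ij}(N)\ge g_{ij}(0)=m_i-m_j\ge0$ by Lemma~\ref{lem:envelope}. So fix a pair with $m_i<m_j$, let $N\ge1/(4\eps_0^2)$, and write $f_k=f_{\mP_k,N}$.

The variable $f_k(\mu_k)-\mu_k$ has mean zero. Its second moment is at most the mean squared error of the posterior mean, by Jensen's inequality. That error is at most the one of the sample average, hence at most $1/(4N)$. Therefore, for every event $E$,
\begin{equation}\label{eq:L1}
\big|\E[(f_k(\mu_k)-\mu_k)\one_E]\big|\le\tfrac12\,\E\big|f_k(\mu_k)-\mu_k\big|\le\eps_0/2.
\end{equation}
Condition on the means of all arms other than $i$ and $j$. Then $\{A^*=i\}=B\cap\{\mu_i\in U\}$, where $B$ is the event that arm $i$ beats arm $j$ and $U\subseteq[0,1]$ is upward closed. By Lemma~\ref{lem:envelope}, it suffices to show that
\[
\Gamma:=\E\big[(f_i(\mu_i)-f_j(\mu_j))\,\one_B\,\one_U(\mu_i)\big]\ge0.
\]
Let $U_0=(m_j,1]$. One of the sets $U,U_0$ contains the other.

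If $U\supseteq U_0$, then $\E[(\mu_i-\mu_j)_+\one_U(\mu_i)]\ge\E[(\mu_i-m_j)_+]\ge\eps_0$. Applying \eqref{eq:L1} to both arms gives $\Gamma\ge0$.

If $U\subseteq U_0$, let $v(\mu_i)=\one_U(\mu_i)\Pr[B\mid\mu_i]$, which is non-decreasing and vanishes outside $U_0$. Given $\mu_i$, the indicator $\one_B$ is non-increasing in $\mu_j$, while $f_j(\mu_j)$ is non-decreasing with mean $m_j$. Apply (T1) first to $\mu_j$, and then to $\mu_i$ given $\mu_i\in U_0$:
\[
\Gamma\ge\E\big[(f_i(\mu_i)-m_j)\,v(\mu_i)\big]\ge\E\big[(f_i(\mu_i)-m_j)\,\one_{U_0}(\mu_i)\big]\cdot\E[v(\mu_i)\mid\mu_i\in U_0].
\]
The first factor is at least $\eps_0/2$, by \eqref{eq:L1}.
\end{proof}

\section{Dependence on the Strength of Beliefs}\label{sec:M}

We now drop independence, and instead limit how fast the prior density can vary.

\begin{definition}
For $M\ge1$, a prior is \emph{$M$-bounded} if it has a positive density $p$ on $(0,1)^K$ such that, for each arm $k$, the function $p(x)/(1-x_k)^{M-1}$ is non-decreasing in $x_k$ and the function $p(x)/x_k^{M-1}$ is non-increasing in $x_k$.
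\end{definition}

For a smooth density, the condition is
\begin{equation}\label{eq:smooth}
-\frac{M-1}{1-x_k}\le\partial_k\log p(x)\le\frac{M-1}{x_k}.
\end{equation}
The class contains all products of Beta priors with parameters in $[1,M]$, and it is closed under mixtures. It also contains correlated Gaussians restricted to the cube and centered in it, with $M=1+\max_k\sum_l|\Sigma^{-1}_{kl}|$ for covariance matrix $\Sigma$.

\begin{theorem}\label{thm:M}
Fix $M\ge1$.
\begin{itemize}
\item[(a)] For every $M$-bounded prior and every $K$, we have $\Nopt\le\lceil(M-1)(2M+1)\rceil$.
\item[(b)] Suppose the priors are independent and $M$-bounded, with $\mP_1=\Beta(M,1)$ and $\mP_2=\Beta(1,M)$. Then (a) is an equality if $K=2$, and $\Nopt\ge M^2-1$ for every $K$.
\end{itemize}
\end{theorem}

\begin{proof}
For every arm, $\Beta(1,M)$ is a lower envelope and $\Beta(M,1)$ is an upper envelope. By \eqref{eq:dominate} and its mirror image, an arm $k$ with $S$ successes in $n$ samples satisfies
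\begin{equation}\label{eq:sandwich}
\frac{S+1}{n+M+1}\le\E^t[\mu_k]\le\frac{S+M}{n+M+1}.
\end{equation}
The two envelope posterior means are affine in $S$, so Lemma~\ref{lem:envelope} gives
\begin{equation}\label{eq:gM}
g_{ij}(N)\ge\frac{N\Delta_{ij}-(M-1)}{N+M+1}.
\end{equation}

To bound $\Delta_{ij}$, let $a=\E[\mu_i\mid A^*=i]$ and $b=\E[\mu_j\mid A^*=i]$. Condition on $A^*=i$ and on all means except $\mu_i$. Then $\mu_i$ has a non-decreasing density with respect to $\Beta(1,M)$ restricted to $(z,1)$, where $z=\max_{k\ne i}\mu_k\ge\mu_j$. This restricted law has mean $(Mz+1)/(M+1)$. By (T1),
\[
(M+1)\,a\ge Mb+1.
\]
Next condition on $A^*=i$ and on all means except $\mu_j$. Then $\mu_j$ has a non-increasing density with respect to $\Beta(M,1)$ restricted to $(0,\mu_i)$, which has mean $M\mu_i/(M+1)$. Hence
\[
Ma\ge(M+1)\,b.
\]
Adding the two inequalities gives $\Delta_{ij}=a-b\ge1/(2M+1)$. Together with \eqref{eq:gM}, this proves (a).

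For (b), take $(i,j)=(2,1)$. The envelopes are now the true priors. So \eqref{eq:gM} is an equality, and $Ma=(M+1)b$. Thus $\Delta_{21}=a/(M+1)\le1/(M+1)$, which gives $\Nopt\ge M^2-1$. If $K=2$, then $z=\mu_1$, so also $(M+1)a=Mb+1$. In this case $\Delta_{21}=1/(2M+1)$.
\end{proof}

\subsection{Canonical priors}

Let $\widetilde N(\nu,\tau^2)$ be the Gaussian with mean $\nu\in[0,1]$ and variance $\tau^2$, conditioned on $[0,1]$. For two such arms we find the exact asymptotics. The proof is in Appendix~\ref{app:gauss}.

\begin{proposition}\label{prop:gauss}
Fix $0<\nu_2<\nu_1<1$, and let $D=\nu_1-\nu_2$ and $c=(\nu_1+\nu_2)/2$. For two independent arms with $\mP_k=\widetilde N(\nu_k,\tau^2)$,
\[
\Nopt=(1+o(1))\,\frac{c(1-c)D^2}{2\tau^4}\qquad\text{as }\tau\to0.
\]
\end{proposition}

\begin{corollary}\label{cor:sigma}
Suppose the priors are independent, each is a truncated Gaussian or a Beta distribution with parameters at least $1$, and each has variance at least $\sigma^2$. Then, for every $K$,
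\[
\Nopt\le\Big\lceil\frac1{8\sigma^4}+\frac3{4\sigma^2}\Big\rceil.
\]
The constant $1/8$ cannot be improved as $\sigma\to0$.
\end{corollary}

\begin{proof}
We check that the prior is $M$-bounded with $M=1+1/(4\sigma^2)$. The variance of $\Beta(a,b)$ is at most $1/(4(a+b+1))$, so $a,b\le M$. The variance of $\widetilde N(\nu,\tau^2)$ is at most $\tau^2$ \cite{BL}, so $\tau\ge\sigma$. Its log-density has derivative $(\nu-x)/\tau^2$, and both $x(\nu-x)$ and $(1-x)(x-\nu)$ are at most $1/4$. So \eqref{eq:smooth} holds, and Theorem~\ref{thm:M}(a) gives the bound.

In Proposition~\ref{prop:gauss} the variances are $(1+o(1))\tau^2$. Taking $c=1/2$ and $D$ close to $1$ shows that $1/8$ is optimal.
\end{proof}

\section{Lower Bounds for General Priors}\label{sec:LB}

We give three families of instances with independent priors. All of them satisfy the pairwise non-dominance condition of \cite{SS}, namely $\Pr[\mu_j<m_i]>0$ for all $i\ne j$. The family in (b) is a variant of a two-point example in \cite{SS}.

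\begin{theorem}\label{thm:LB}
Let $\eps\in(0,1/10]$.
\begin{itemize}
\item[(a)] Fix $\beta\in[2/3,1)$ and let $K\ge3$. Put $\mu_k=1/2+\eps Z_k$. For $k<K$, let $Z_k=2$ with probability $\beta$, and $Z_k=-2$ otherwise. Let $Z_K=3$ with probability $2^{-K}$, and otherwise let $Z_K$ be uniform on $\{-1,1\}$.

If $\beta>3/4$, then $\Nopt\ge K/(68\eps^2)$ for all $K\ge K_0(\beta)$. If $\beta<3/4$, then $\Nopt\le\lceil(3-4\beta)^{-2}\eps^{-2}\rceil$.
\item[(b)] Let $K=2$, and let $\mu_1$ be uniform on $\{1/2-\eps,1/2+\eps\}$. Let $\mu_2=1/2+2\eps$ with probability $\beta$, and $\mu_2=1/2-2\eps$ otherwise. Then $\Nopt=0$ if $\beta=1/2$, and $\Nopt=\Omega(\eps^{-2})$ if $\beta=1/3$.
\item[(c)] Let $K=2$, and let $\mu_2$ be uniform on $\{0.3,0.5\}$. Let $\mu_1=0.2$ with probability $p\in(0,1/2]$, and otherwise let $\mu_1$ be uniform on $\{0.6,0.8\}$. Then both variances are at least $1/200$, but $\Nopt\ge\log_2\frac{1-p}{2p}$.
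\end{itemize}
\end{theorem}

\begin{proof}
We use the inequality $\kl(x,y)\le(x-y)^2/(y(1-y))$.

(a) If $\beta<3/4$, then only arm $K$ has a prior mean below the maximum, and $\eps_0\ge(3-4\beta)\eps/2$. Theorem~\ref{thm:easy} gives the bound.

Let $\beta>3/4$ and $N=\lfloor K/(68\eps^2)\rfloor$. Put $x=1/2+3\eps$ and $y=1/2+\eps$, so that $\kl(x,y)\le17\eps^2$. For $K\ge4$,
\[
\Pr[\mu_K\ge y]\,e^{-2N\kl(x,y)}\ge\tfrac12e^{-K/2}>2^{-K}=\Pr[\mu_K>y].
\]
Hence $\phi_{K,2N}(\mu_K)\le y$ almost surely. The event $\{A^*=K,\ Z_K\ne3\}$ has probability at most $4^{-(K-1)}=o(2^{-K})$. On the event $Z_K=3$, arm $K$ is best and $Z_1$ keeps its prior law. So $\E[Z_1\mid A^*=K]=4\beta-2-o(1)$ as $K\to\infty$. Since $\psi_{1,2N}(\mu_1)\ge\mu_1$, Theorem~\ref{thm:main} with $\eta=1/2$ gives
\[
g_{K1}(N)\le-\eps\,(4\beta-3-o(1))+O(\eps/\sqrt K).
\]
This is negative for large $K$, uniformly in $\eps$.

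(b) If $\beta=1/2$, the prior means agree, so all margins at $N=0$ vanish. Let $\beta=1/3$. Arm 2 is best exactly when $\mu_2$ is high. Let $u_+$ and $u_-$ be the expected posterior probability that $\mu_2$ is high after $N$ samples, given that it is high and low, respectively. Then $u_++2u_-=1$, and $g_{21}(N)=2\eps(2u_+-1)$ by Lemma~\ref{lem:envelope}. A non-negative margin therefore forces $u_+-u_-\ge1/4$. So the two laws of the samples have total variation distance at least $1/4$, and Pinsker's inequality gives $N=\Omega(\eps^{-2})$.

(c) Arm 2 is best exactly when $\mu_1=0.2$, so its expected posterior mean on this event is $0.4$. After $N$ samples, the posterior odds of $\mu_1=0.2$ against $\mu_1=0.6$ are at most $2^N\cdot2p/(1-p)$. If this is below $1$, then the posterior mean of arm 1 always exceeds $0.4$, and $g_{21}(N)<0$.
\end{proof}

\begin{remark}\label{rem:LB}
We record four consequences.
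\begin{itemize}
\item[(i)] In (a), for fixed $\beta$, the parameters $\epsTS$ and $\Delta$ are $\Theta(\eps)$, and $\log(1/\delta)=\Theta(K)$. So \eqref{eq:SS} and \eqref{eq:KSG} cannot be improved in terms of their own parameters. A better general bound has to use more information about the priors.
\item[(ii)] In (a), moving $\beta$ from $3/4-\xi$ to $3/4+\xi$ changes each probability in each $\mP_k$ by a factor $1+O(\xi)$, and it multiplies $\Nopt$ by $\Omega_\xi(K)$. So no formula that is stable under such changes determines $\Nopt$ within a constant factor.
\item[(iii)] In (b) with $\beta=1/3$ we have $\eps_0=2\eps/3$, so Theorem~\ref{thm:easy} is tight. With $\beta=1/2$ and $N=\lfloor c_0\eps^{-2}\rfloor$ for a small constant $c_0$, the point $\phi_{2,2N}(\mu_2)$ never exceeds $1/2-2\eps$. Then $G_{21}(2N)\le-2\eps$, while $g_{21}(N)\ge0$. So the error term in Theorem~\ref{thm:main} cannot be $o(N^{-1/2})$.
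\item[(iv)] By (c), no function of $\sigma$ and $K$ bounds $\Nopt$ for general priors.
\end{itemize}
\end{remark}

\section{Collecting Initial Samples}\label{sec:sampling}

Let $\Topt(N)$ be the least number of rounds in a BIC warm-start of size $N$. For a distribution $q$ over arms, write $\mu_q=\sum_kq_k\mu_k$. Define
\[
\lambda=\min_j\ \min_{q:\,q_j=0}\ \E[(\mu_j-\mu_q)_+],
\]
which is positive for an $M$-bounded prior.

\begin{theorem}\label{thm:sampling}
Suppose the prior is $M$-bounded, where $M$ is an integer. For every $N\ge1$,
\[
\frac N{8M\lambda}\;\le\;\Topt(N)\;\le\;O\Big(K^2M^2\log(2M)\cdot\frac{N+M^3}\lambda\Big).
\]
\end{theorem}

By Theorem~\ref{thm:M}, a BIC algorithm can thus switch to Thompson Sampling after $O(K^2M^6\log(2M))\cdot\Topt(1)$ rounds. On the two-arm instance of Theorem~\ref{thm:M}(b), we have $1/\lambda=(2M+1)\binom{2M}M$. So $4^M$ rounds are necessary and sufficient to collect the warm-start, up to factors polynomial in $M$. The upper bound in \cite{SS} is $64^M$ on this instance, up to such factors.

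The lower-bound argument, the minimax policy and the exponential growth of the exploration probability all come from \cite{SS}. What we add is that polynomially many samples suffice for the minimax policy, and that independence is not needed.

\begin{proof}
\emph{Lower bound.} Fix $j$ and $q$ that attain $\lambda$. Let $n_j\in[N,T]$ be the number of plays of arm $j$ in a BIC warm-start of length $T$. Summing the BIC constraints gives $\E[n_j(\mu_j-\mu_q)]\ge0$. Hence $T\lambda\ge N\,\E[(\mu_q-\mu_j)_+]$. Adding $T\lambda\ge N\lambda$ gives $2T\lambda\ge N\,\E|\mu_j-\mu_q|$. Given the other means, the density $\rho$ of $\mu_j$ satisfies
\[
1\ge\rho(x)\Big(\int_0^x(y/x)^{M-1}dy+\int_x^1\big(\tfrac{1-y}{1-x}\big)^{M-1}dy\Big)=\frac{\rho(x)}M.
\]
Therefore $\E|\mu_j-\mu_q|\ge1/(4M)$, and the lower bound follows.

For the upper bound, say that a randomized choice of arm $\pi$ has \emph{padding} $\alpha$ if $\E[(\mu_j-\mu_k)\one\{\pi=j\}]\ge\alpha$ for all $j\ne k$. Choosing an arm with the largest posterior mean, given any data, has padding $0$.

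\smallskip\noindent\emph{Bootstrapping.}
For $T_1=(K+2)M^2$ rounds, recommend an arm with the largest posterior mean. These rounds are BIC. Let $\pi_0$ be the arm with the largest posterior mean at the end.

Let $E_j$ be the event that, in these rounds, arm $j$ always succeeds and all other arms always fail. By \eqref{eq:sandwich}, $\Pr[E_j]\ge(M+1)^{-T_1}$. On $E_j$, the posterior mean of arm $j$ is always at least $1/(M+1)$, whereas an arm with $M^2$ failures has posterior mean below $1/(M+1)$. So every other arm is played at most $M^2$ times, and arm $j$ is played at least $3M^2$ times. By \eqref{eq:sandwich} again, arm $j$ ends with posterior mean at least $1-1/(2M+2)$, and every other arm ends with at most $1-1/(M+1)$. Thus $\pi_0$ has padding $\lambda_0=\frac12(M+1)^{-T_1-1}$.

\smallskip\noindent\emph{A padded policy.}
Let $N'=\max(N,2(M+1)^3)$. A \emph{batch} consists of $N'$ fresh samples of each arm. Let $\tilde\mu$ be the vector of posterior means given a batch alone. Fix $j$ and $q$ with $q_j=0$, and let $B=\{\mu_j>\mu_q\}$. As in the proof of Theorem~\ref{thm:M},
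\[
\E[\mu_j-\mu_q\mid B]\ge\frac{\E[1-\mu_q\mid B]}{M+1}\ge\frac1{(M+1)^2}.
\]
The second step holds because $\Beta(M,1)$ remains an upper envelope for each arm $k\ne j$ after conditioning on $B$. So $\Pr[B]\le(M+1)^2\,\E[(\mu_j-\mu_q)_+]$. By \eqref{eq:sandwich} and the choice of $N'$,
\[
\E[(\tilde\mu_j-\tilde\mu_q)_+]\ge\E[(\tilde\mu_j-\tilde\mu_q)\one_B]\ge\frac{N'\,\E[(\mu_j-\mu_q)_+]-(M-1)\Pr[B]}{N'+M+1}\ge\frac\lambda2.
\]
The left side is the maximum of $\E[(\mu_j-\mu_q)\chi]$ over $\{0,1\}$-valued functions $\chi$ of the batch. By the minimax theorem for finite games, some randomized function $\chi_j$ of this kind satisfies $\E[(\mu_j-\mu_k)\chi_j]\ge\lambda/2$ for all $k\ne j$.

Define a policy $\pi_1$ as follows. Pick an arm $J$ uniformly at random. Recommend $J$ if $\chi_J=1$, and otherwise recommend an arm that maximizes $\tilde\mu$. This policy has padding $\lambda/(2K)$.

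\smallskip\noindent\emph{The main loop.}
After bootstrapping, run phases $\ell=0,1,\dots$ of $KN'$ rounds each. Let $p_\ell=\min\big(1,\frac{\lambda_0}2(1+\frac\lambda2)^\ell\big)$, and stop after the first phase with $p_\ell=1$. Draw a hidden phase $L$, independent of everything else, with $\Pr[L\le\ell]=p_\ell$. Before phase $L$, recommend $\pi_0$. In phase $L$, cycle through the arms, starting from a uniformly random one. This collects a batch. After phase $L$, use $\pi_1$ with that batch.

Fix $j\ne k$. In a round $t$ of phase $0$,
\[
\E[(\mu_j-\mu_k)\one\{A_t=j\}]\ge(1-p_0)\lambda_0-p_0/K\ge0.
\]
In a round of phase $\ell\ge1$, the same expectation is at least
\[
p_{\ell-1}\,\frac\lambda{2K}-\frac{p_\ell-p_{\ell-1}}K\ge0.
\]
So the algorithm is BIC, and it collects a batch almost surely. The number of phases is deterministic and equals $O(\lambda^{-1}\log(1/\lambda_0))=O(\lambda^{-1}KM^2\log(2M))$. Multiplying by $KN'$ and adding $T_1$ gives the upper bound.
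\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BL} H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{Journal of Functional Analysis} 22, 1976.
\bibitem{DF} P. Diaconis and D. Freedman. On the uniform consistency of Bayes estimates for multinomial probabilities. \emph{Annals of Statistics} 18, 1990.
\bibitem{FHI} D. Fudenberg, K. He and L. Imhof. Bayesian posteriors for arbitrarily rare events. \emph{PNAS} 114, 2017. arXiv:1608.05002.
\bibitem{GGV} S. Ghosal, J.~K. Ghosh and A.~W. van der Vaart. Convergence rates of posterior distributions. \emph{Annals of Statistics} 28, 2000.
\bibitem{Hoeffding} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58, 1963.
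\bibitem{HNSW} X. Hu, D.~D. Ngo, A. Slivkins and Z.~S. Wu. Incentivizing combinatorial bandit exploration. \emph{NeurIPS}, 2022. arXiv:2206.00494.
\bibitem{KB} R. Kaas and J.~M. Buhrman. Mean, median and mode in binomial distributions. \emph{Statistica Neerlandica} 34, 1980.
\bibitem{KSG} A. Kalvit, A. Slivkins and Y. Gur. Incentivized exploration via filtered posterior sampling. arXiv:2402.13338, 2024.
\bibitem{KMP} I. Kremer, Y. Mansour and M. Perry. Implementing the ``wisdom of the crowd''. \emph{Journal of Political Economy} 122, 2014.
\bibitem{MSS} Y. Mansour, A. Slivkins and V. Syrgkanis. Bayesian incentive-compatible bandit exploration. \emph{Operations Research} 68, 2020. arXiv:1502.04147.
\bibitem{Sellke} M. Sellke. Incentivizing exploration with linear contexts and combinatorial actions. \emph{ICML}, 2023. arXiv:2306.01990.
\bibitem{SS} M. Sellke and A. Slivkins. The price of incentivizing exploration: a characterization via Thompson sampling and sample complexity. \emph{Operations Research} 71, 2023. arXiv:2002.00558.
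\bibitem{Thompson} W.~R. Thompson. On the likelihood that one unknown probability exceeds another in view of the evidence of two samples. \emph{Biometrika} 25, 1933.
\end{thebibliography}

\appendix

\section{Truncated Gaussians: proof of Proposition~\ref{prop:gauss}}\label{app:gauss}

For small $\tau$ we have $m_1>m_2$, so only the pair $(2,1)$ matters. Fix $\alpha>0$ and let $N=\lfloor\alpha\tau^{-4}\rfloor$. Let $A$ be the recommendation of Thompson Sampling after exactly $N$ samples of each arm. By Lemma~\ref{lem:envelope}, $g:=g_{21}(N)=\E[\mu_2-\mu_1\mid A=2]$.

Without truncation, $\mu_2-\mu_1$ is Gaussian with mean $-D$ and variance $2\tau^2$. It is independent of $\mu_1+\mu_2$, which has mean $2c$. So, given $\mu_2>\mu_1$, the vector $\mu$ leaves the unit square with probability $e^{-\Omega(\tau^{-2})}$, and truncation is negligible. The Gaussian tail asymptotics give
\begin{equation}\label{eq:mills}
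\Delta_{21}=(2+o(1))\,\frac{\tau^2}D,\qquad\Pr[A=2]=\Pr[A^*=2]=\exp\Big(-\frac{D^2/4+o(1)}{\tau^2}\Big).
\end{equation}

Let $S_k$ be the number of successes of arm $k$. We use integration by parts, as in Stein's identity. The function $x^{S_k+1}(1-x)^{N-S_k+1}e^{-(x-\nu_k)^2/(2\tau^2)}$ vanishes at $0$ and $1$, so its derivative integrates to zero. This says that
\[
(N+2)\,\E[\mu_k\mid S_k]=S_k+1+\tau^{-2}\,\E[\mu_k(1-\mu_k)(\nu_k-\mu_k)\mid S_k].
\]
The data have the same law given $A=2$ as given $A^*=2$, and $A$ is independent of $\mu$ given the data. Therefore
\begin{equation}\label{eq:stein}
(N+2)\,g=N\Delta_{21}-\tau^{-2}\,\E[H(\mu)\mid A=2],
\end{equation}
where $H(x)=x_1(1-x_1)(\nu_1-x_1)+x_2(1-x_2)(x_2-\nu_2)$. Since $H$ is bounded, \eqref{eq:mills} and \eqref{eq:stein} give $g=O(\tau^2)$.

Next we show that $\mu$ concentrates at $(c,c)$ given $A=2$. We have $\Pr[\|\mu-\nu\|^2>r]=O(e^{-r/(2\tau^2)})$ for all $r>0$. Together with \eqref{eq:mills}, this gives $\E[\|\mu-\nu\|^2\mid A=2]\le D^2/2+o(1)$. The identity
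\[
\|\mu-(c,c)\|^2=\|\mu-\nu\|^2-D^2/2-D(\mu_2-\mu_1)
\]
then yields $\E[\|\mu-(c,c)\|^2\mid A=2]\le o(1)-Dg=o(1)$.

Hence $\E[H(\mu)\mid A=2]\to H(c,c)=c(1-c)D$, and \eqref{eq:stein} becomes
\[
(N+2)\,g=\tau^{-2}\big(2\alpha/D-c(1-c)D+o(1)\big).
\]
For small $\tau$, this is positive if $\alpha>c(1-c)D^2/2$ and negative if $\alpha<c(1-c)D^2/2$. Since $g_{21}$ is non-decreasing in $N$, the proposition follows. \qed

\end{document}
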